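\documentclass[aps,prd,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\vac}{\mathsf{v}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathsf{Z}}

\begin{document}

\title{Loss of memory and inversion of statistics for non-uniformly accelerated detectors in arbitrary quantum field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exact evolution of a two-level detector whose acceleration varies arbitrarily in time between two positive bounds. The detector is weakly coupled to a bounded local observable of a relativistic quantum field theory, which may be free or interacting, massive or massless, in any dimension $D\geq3$. Such a system has in general no equilibrium state. We prove that the detector nevertheless forgets the initial state of both detector and field, and approaches a unique trajectory of density matrices. If the field starts in its vacuum, the approach is faster than any power of time, and the time-dependent Born-Markov equation holds for all times with an error of order $|\lambda|^{1-\delta}$, where $\lambda$ is the coupling constant and $\delta>0$ is arbitrary. No fall off of the correlations is assumed. The only dynamical hypothesis concerns the two-point function, and we verify it on all these worldlines for sharply localized couplings to a scalar Wightman field. Thermalization at the Unruh temperature is the special case of constant acceleration. For periodic acceleration, the inversion of statistics in odd dimensions becomes visible in the asymptotic state itself.
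\end{abstract}

\maketitle

\section{Introduction}

The Unruh effect \cite{Unruh} has two aspects. One concerns the field: the Minkowski vacuum, restricted to a Rindler wedge, is a thermal state with respect to boosts, whatever the interactions may be \cite{BW}. The other concerns a detector carried along an orbit of those boosts, whose response function need not be Planckian. For a massless scalar field in odd dimensions it even contains a Fermi-Dirac factor \cite{Takagi}. Arrechea, Barcel\'o, Garay and Garc\'ia-Moreno \cite{ABGG} reconciled the two by treating the detector as an open system. They found that a uniformly accelerated detector tends to the Gibbs state for any scalar Wightman field, and that the response function only governs the approach to that state. Their derivation uses the Born-Markov approximation, an assumed fall off of the Wightman function, and a stationary trajectory.

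These restrictions have been addressed separately. For uniform acceleration and linear coupling to a free field, De Bi\`evre and Merkli \cite{DBM} proved exponential return to equilibrium at small but finite coupling. Corrections to the Markovian evolution were studied in \cite{MA,KB}, and other stationary trajectories in \cite{JAM}. For non-uniform acceleration, the response function and its adiabatic expansion are known at lowest order in the coupling \cite{OM,KP,BV}. In the general theory of open systems, the weak coupling limit of Davies \cite{Davies} has been made uniform in time for baths of oscillators \cite{Merkli}. Further error bounds were recently obtained for Gaussian baths \cite{AN} and for the passage from the Redfield to the Lindblad equation \cite{IM}. Exact asymptotic states out of equilibrium, including driven ones, have been constructed for free reservoirs with analytic form factors \cite{JP,ASF,MS}.

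We are not aware of an exact result on the late-time state of a non-uniformly accelerated detector in a general field theory. There are two obstacles. Without stationarity there is no perturbed Kubo-Martin-Schwinger (KMS) state to which the system could return. Without Wick's theorem there is no evident control of the higher correlation functions, so that the disturbance which the detector leaves in the field might build up over long times and act back on it.

In this work we remove the three restrictions together. We prove that the exact state of the detector approaches a unique attractor, and that the Born-Markov equation describes it uniformly in time. The price is a regularization of the coupling, which we take to be a bounded and strictly localized observable of the field. The pointlike response functions of \cite{ABGG} are recovered as the regularization is removed.

The proof exploits the hyperbolic character of boosts, a theme that goes back to \cite{ENST}. We borrow anisotropic norms from the theory of Anosov systems \cite{BKL,FS}, the Casimir differential equation from Ratner \cite{Ratner}, and the representation of states by vectors from Jak\v{s}i\'c and Pillet \cite{JP}. This representation requires a coupling that is analytic under boosts, which we cannot assume for a local observable. We overcome this by restoring the high Rindler frequencies of the coupling one scale at a time, using real interpolation \cite{BL} and unitarity at each step.

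Section \ref{Sec:Model} introduces the model and states the result, which is proved in Sec.~\ref{Sec:Open}. In Sec.~\ref{Sec:Cases} we verify its hypothesis for scalar fields and examine uniform and periodic accelerations. Section \ref{Sec:Conclusions} collects our conclusions. We set $\hbar=c=k_{\rm B}=1$, and the metric is mostly plus.

\section{Unruh-DeWitt detectors: Uniform vs non-uniform acceleration}
\label{Sec:Model}

We describe the field by its von Neumann algebras of local observables, acting on a Hilbert space $\mathcal H$, in $D\geq3$ spacetime dimensions. We assume two standard properties.

First, the algebras are covariant under a strongly continuous unitary representation $U$ of the Poincar\'e group with positive energy. The vacuum $\Omega$ is invariant, and spans the translation-invariant vectors.

Second, the Bisognano-Wichmann property holds, as it does for algebras generated by Wightman fields \cite{BW}. Let $\mathcal A$ be the algebra of the wedge $x^1>|x^0|$, and let $U(b(t))=e^{itK}$ implement the boost of rapidity $t$ along $x^1$. Then $\Omega$ is cyclic and separating for $\mathcal A$, the modular operator is $e^{-2\pi K}$, and the modular conjugation obeys $JU(g)J=U(jgj)$, where $j$ reflects $x^0$ and $x^1$. We write $\alpha_t(X)=e^{itK}Xe^{-itK}$ and $\vac(X)=\langle\Omega,X\Omega\rangle$.

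The detector has Hamiltonian $\omega\sigma_z/2$, with $\omega>0$, and monopole moment $m(\tau)=e^{i\omega\tau}\sigma_++e^{-i\omega\tau}\sigma_-$. It couples to a bounded self-adjoint observable $\Phi$, localized in a double cone $O$ about the origin, with $\vac(\Phi)=0$. We require $g\mapsto U(g)\Phi U(g)^*$ to be smooth in norm. This is achieved by averaging any local observable with a test function on the Poincar\'e group. If $g(\tau)$ carries the rest frame at the origin to the frame of the detector at proper time $\tau$, the Hamiltonian in the interaction picture is
\begin{equation}\label{HI}
H_{\rm I}(\tau)=\lambda\,m(\tau)\otimes\Phi(\tau),\qquad \Phi(\tau)=U(g(\tau))\,\Phi\,U(g(\tau))^* .
\end{equation}
It is switched on at a time $s$. The exact reduced density matrix of the detector is denoted by $\rho(\tau)$, and matrices carry the trace norm.

We admit all trajectories of the form
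\begin{equation}\label{traj}
g(\tau)=b(\eta(\tau))\,\tilde g(\tau),\qquad \dot\eta\geq a_0>0 ,
\end{equation}
where $\eta$ is Lipschitz and $\tilde g$ is continuous, with values in a compact set of transformations that map $O$ into the wedge.

The main example is motion along $x^1$ with any measurable proper acceleration $a(\tau)\in[a_0,a_1]$. Let $\eta$ be the rapidity, so that $\dot\eta=a$. With a suitable origin, the coordinates $x^\pm=x^1\pm x^0$ of the worldline are $x^+=\int_{-\infty}^\tau e^{\eta}$ and $x^-=\int_\tau^\infty e^{-\eta}$. Then $\tilde g(\tau)$ is the translation by the vector with components
\begin{equation}\label{comoving}
e^{\mp\eta(\tau)}x^\pm(\tau)\in[1/a_1,1/a_0],
\end{equation}
and \eqref{traj} holds whenever the radius of $O$ is smaller than $1/a_1$. The acceleration need not vary slowly, nor by a small amount.

Let $\W(\tau,\tau')=\vac(\Phi(\tau)\Phi(\tau'))$. The Born-Markov (Redfield) equation is
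\begin{align}
\dot\rho_{\rm BM}(\tau)&=\lambda^2\int_s^\tau d\tau'\,\mathcal K(\tau,\tau')\,\rho_{\rm BM}(\tau),\qquad \rho_{\rm BM}(s)=\rho(s),\label{BM}\\
\mathcal K(\tau,\tau')\rho&=-\W(\tau,\tau')\,[m(\tau),m(\tau')\rho]-\W(\tau',\tau)\,[\rho\,m(\tau'),m(\tau)] .\nonumber
\end{align}
Its diagonal part is the rate equation
\begin{equation}\label{rate}
\dot\rho_{\rm ee}=\lambda^2\big[\F_\tau(\omega)\rho_{\rm gg}-\F_\tau(-\omega)\rho_{\rm ee}\big],\qquad
\F_\tau(\omega)=2\,{\rm Re}\int_s^\tau d\tau'\,e^{-i\omega(\tau-\tau')}\W(\tau,\tau').
\end{equation}

A detector that is effectively decoupled cannot forget its state, so some hypothesis is needed. We ask that the vacuum noise at the frequency of the gap should not die out. Namely, there are $c,T_0>0$ such that
\begin{equation}\label{noise}
\Big\|\int_u^{u+T}d\tau\,\cos(\omega\tau+\vartheta)\,\Phi(\tau)\Omega\Big\|^2\geq cT
\qquad\text{for all } u,\vartheta \text{ and } T\geq T_0 .
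\end{equation}
This condition involves only $\W$. For uniform acceleration it says that the response function does not vanish at $\omega$. We verify it for non-uniform accelerations in Sec.~\ref{Sec:Cases}.

\begin{theorem}
Assume \eqref{traj} and \eqref{noise}, and fix $0<\delta<1$. There are $\lambda_0,\gamma>0$ such that the following holds for $0<|\lambda|<\lambda_0$. The reduced state $\rho(\tau)$ arising from a fixed detector state and the vacuum, prepared at time $s$, has a limit $\rho_\infty(\tau)$ as $s\to-\infty$, which is independent of the detector state. Moreover:
\begin{enumerate}
\item[(a)] For every initial density matrix on $\mathbb C^2\otimes\mathcal H$, prepared at any time, $\|\rho(\tau)-\rho_\infty(\tau)\|\to0$ as $\tau\to\infty$.
\item[(b)] For initial states $\rho(s)\otimes\vac$, every $\ell$, and all $\tau\geq s$,
\begin{equation}\label{decay}
\|\rho(\tau)-\rho_\infty(\tau)\|\leq Ce^{-\gamma\lambda^2(\tau-s)}+C_\ell\,(1+\tau-s)^{-\ell}.
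\end{equation}
\item[(c)] For the same initial states,
\begin{equation}\label{uniform}
\sup_{\tau\geq s}\|\rho(\tau)-\rho_{\rm BM}(\tau)\|\leq C|\lambda|^{1-\delta}.
\end{equation}
\end{enumerate}
The constants do not depend on $s$ or $\lambda$. They depend on the trajectory only through $a_0$, the compact set in \eqref{traj}, and the constants in \eqref{noise}.
\end{theorem}

\section{The detector as an open system beyond the Born-Markov approximation}
\label{Sec:Open}

In this section we prove the theorem. The symbol $\lesssim$ hides constants that are independent of $\lambda$, of the times, and of the scales $\Lambda$, $\theta$ and $k$ introduced below. Estimates that contain an exponent $\ell$ hold for every $\ell$, with constants depending on it.

\subsection{Decay under boosts}

Let $G=SO_0(1,2)$ be the Lorentz group of the coordinates $x^0,x^1,x^2$. Its generators are the boosts $K,K_2$ and the rotation $R$, oriented so that $[K,K_2]=-iR$. The generators $N_\pm=K_2\pm R$ of null rotations and the Casimir operator $\mathcal C$ satisfy
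\begin{equation}\label{algebra}
\alpha_t(N_\pm)=e^{\pm t}N_\pm,\qquad \mathcal C=K^2+K_2^2-R^2=K^2+iK+N_+N_- .
\end{equation}
On vectors that are smooth under $G$ we define the norm
\begin{equation}
\|\xi\|_*=\|(N_++i)^{-1}\xi\|+\|(N_++i)^{-1}N_-\xi\| .
\end{equation}

\begin{lemma}\label{L1}
For smooth $\xi\perp\Omega$ and $t\geq0$, one has $\|e^{-itK}\xi\|_*\lesssim e^{-t/4}\|\xi\|_*$.
\end{lemma}

\begin{proof}
We first locate the spectrum of $\mathcal C$ on $\Omega^\perp$, by a variant of McKean's argument \cite{McKean}. On this subspace the energy $P^0$ has no kernel, and the velocities $v_i=P^i/P^0$ obey $v_1^2+v_2^2\leq1$. Put $K_1=K$. The law of addition of velocities gives $i[K_i,v_i]=\pm(1-v_i^2)$, so that
\begin{equation}\label{hardy}
\|\xi\|^2\leq\sum_{i=1}^2\langle\xi,(1-v_i^2)\xi\rangle\leq2\sum_{i=1}^2\|K_i\xi\|\,\|v_i\xi\|\leq2\big(\|K_1\xi\|^2+\|K_2\xi\|^2\big)^{1/2}\|\xi\| .
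\end{equation}
Thus $\mathcal C\geq1/4$ on rotation-invariant vectors. In Bargmann's classification of the irreducible unitary representations of $G$, Casimir values in $(0,1/4)$ occur only in the complementary series, which contains rotation-invariant vectors \cite{HT}. Hence $\mathcal C$ has no spectrum in $(0,1/4)$. Moreover, a vector fixed by a noncompact subgroup of $G$ is fixed by all of $G$ \cite{HT}, so \eqref{hardy} shows that $N_+$ has no kernel on $\Omega^\perp$.

Let $\chi$ be the characteristic function of $[-1,1]$, and set $y(t)=\chi(N_+)e^{-itK}\xi$. Its norm $\|\chi(e^tN_+)\xi\|$ is nonincreasing, is $\lesssim\|\xi\|_*$ for $t\geq0$, and tends to zero. By \eqref{algebra},
\begin{equation}\label{ode}
y''+y'+\mathcal Cy=f,\qquad f=e^{-itK}\chi(e^tN_+)N_+N_-\xi,\qquad \|f(t)\|\lesssim e^{-t}\|\xi\|_* .
\end{equation}
The spectral projections of $\mathcal C$ commute with $G$, so we may treat the two parts of its spectrum separately.

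If $\mathcal C\geq1/4$, put $\nu=(\mathcal C-1/4)^{1/2}$ and $w=e^{t/2}y$. Then $w''+\nu^2w=e^{t/2}f$, and therefore
\[
w(p+1)+w(p-1)-2\cos\nu\;w(p)=\int_{-1}^1du\,\frac{\sin\nu(1-|u|)}{\nu}\,e^{(p+u)/2}f(p+u),\qquad p=1,2,\dots
\]
The right-hand side is $\lesssim e^{-p/2}\|\xi\|_*$. The recurrence is solved by the operators $\sin p\nu/\sin\nu$, whose norm is at most $p$. Hence $\|w(p)\|\lesssim(1+p)\|\xi\|_*$.

If $\mathcal C\leq0$, put $E=1/2+(1/4-\mathcal C)^{1/2}\geq1$ and $z=y'+Ey$. Equation \eqref{ode} becomes $z'-(E-1)z=f$. Also $z\to0$, because $\|z\|=\|\chi(e^tN_+)(E-iK)\xi\|$. Thus $z(t)=-\int_t^\infty e^{-(E-1)(u-t)}f(u)\,du$, which is $\lesssim e^{-t}\|\xi\|_*$. Integrating $y'+Ey=z$ forward gives $\|y(t)\|\lesssim(1+t)e^{-t}\|\xi\|_*$.

In both cases $\|\chi(e^tN_+)\xi\|\lesssim(1+t)e^{-t/2}\|\xi\|_*$. Splitting the spectrum of $N_+$ at $|N_+|=e^{-2t/3}$, we obtain
\[
\|(N_++i)^{-1}e^{-itK}\xi\|\leq\|\chi(e^{2t/3}N_+)\xi\|+\sqrt2\,e^{-t/3}\|(N_++i)^{-1}\xi\|\lesssim e^{-t/4}\|\xi\|_* .
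\]
The second term in $\|e^{-itK}\xi\|_*$ equals $e^{-t}\|(e^tN_++i)^{-1}N_-\xi\|\leq e^{-t}\|\xi\|_*$.
\end{proof}

In particular, for smooth $\zeta$ and smooth $\xi\perp\Omega$,
\begin{equation}\label{mixing}
|\langle\zeta,e^{-itK}\xi\rangle|\lesssim e^{-t/4}\,\|(N_+-i)\zeta\|\,\|\xi\|_* ,\qquad t\geq0 .
\end{equation}
Together with \eqref{traj}, this gives
\begin{equation}\label{falloff}
|\W(\tau,\tau')|\lesssim e^{-a_0|\tau-\tau'|/4}.
\end{equation}
For our couplings, the exponential fall off used in \cite{ABGG} is thus a consequence of the axioms.

We also need to multiply by operators. For $Y$ smooth under $G$, let $\|Y\|_{C^p}$ be the sum of the norms of its commutators with at most $p$ generators. The identities
\[
(N_++i)^{-1}Y=\big(Y+(N_++i)^{-1}[Y,N_+]\big)(N_++i)^{-1},\qquad N_-Y=YN_-+[N_-,Y]
\]
imply
\begin{equation}\label{mult}
\|Y\xi\|_*\lesssim\|Y\|_{C^2}\|\xi\|_* .
\end{equation}

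\subsection{The comoving picture}

The propagator $u(\tau,s)$ of \eqref{HI} belongs to the algebra $\mathcal M$ of $2\times2$ matrices with entries in $\mathcal A$. We describe an initial state $\varphi$ at time $\tau$ by the functional $\varphi_\tau(X)=\varphi(u^*\alpha_{\eta(\tau)}(X)u)$ on $\mathcal M$, whose restriction to the detector is $\rho(\tau)$. We write $\varphi_\tau=\mathcal D(\tau,s)\varphi_s$. The evolution $\mathcal D$ is the free flow $\mathcal S(\tau,s)\varphi=\varphi\circ\alpha_{\eta(\tau)-\eta(s)}$, perturbed by $\lambda\V(\tau)$, where
\begin{equation}\label{V}
(\V(\tau)\varphi)(X)=i\varphi\big([m(\tau)\otimes Y(\tau),X]\big),\qquad Y(\tau)=U(\tilde g(\tau))\,\Phi\,U(\tilde g(\tau))^* .
\end{equation}
The operators $Y(\tau)$ lie in $\mathcal A$, and are continuous and uniformly bounded in every norm $C^p$. The evolution preserves the usual norm $\|\varphi\|$ of functionals.

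We call $\varphi$ \emph{regular} if $\varphi(X)=\sum_{ij}\langle\xi_{ij},X_{ij}\Omega\rangle$ with smooth vectors $\xi_{ij}$. These vectors are unique because $\Omega$ is cyclic, and we set $\tn{\varphi}=\sum_{ij}\|\xi_{ij}\|_*$. Since $\Omega$ is separating, the Hahn-Banach theorem shows that regular functionals are norm dense among the normal ones. The product functionals $\rho\otimes\vac$ are regular.

Let $\Pi\varphi=\rho\otimes\vac$, where $\rho$ is the restriction of $\varphi$ to the detector, and let $\Pi^\perp=1-\Pi$. On the vectors $\xi_{ij}$, the map $\Pi$ is the projection onto $\Omega$ and the free flow is $e^{-i(\eta(\tau)-\eta(s))K}$. Lemma \ref{L1} therefore gives $\tn{\mathcal S(\tau,s)\Pi^\perp}\lesssim e^{-a_0(\tau-s)/4}$.

The perturbation need not preserve regularity, since \eqref{V} multiplies $X$ on the right as well as on the left. We therefore cut off its Rindler frequencies. Take a real function $h$ with unit integral, whose Fourier transform is smooth, supported in $[-1,1]$, and constant near zero. For $\Lambda\geq2$ put
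\begin{equation}
Y^\Lambda=\int dt\;e^{-t^2}\Lambda h(\Lambda t)\,\alpha_t(Y).
\end{equation}
This is a smooth self-adjoint element of $\mathcal A$, with zero vacuum expectation value. It is entire analytic under boosts, and
\begin{equation}\label{smoothing}
\|Y^\Lambda-Y\|_{C^2}\lesssim\Lambda^{-\ell},\qquad \|\alpha_{i\pi}(Y^\Lambda)\|_{C^2}\lesssim e^{\pi\Lambda}.
\end{equation}
Indeed, $\|\alpha_t(Y)\|_{C^p}\lesssim e^{p|t|}$, so $e^{-t^2}\alpha_t(Y)$ has bounded derivatives of all orders in $C^2$. The first bound follows from Taylor's formula, because all higher moments of $h$ vanish. The second follows by shifting the argument of the kernel and using $|h(z)|\lesssim e^{|{\rm Im}z|}(1+|z|)^{-2}$.

The Bisognano-Wichmann property gives $Y^\Lambda\Omega=Y'\Omega$, where $Y'=J\alpha_{i\pi}(Y^\Lambda)J$ commutes with $\mathcal A$. The operator $Y'$ is smooth, with $\|Y'\|_{C^2}\lesssim e^{\pi\Lambda}$, because $J$ normalizes $G$. For $X\in\mathcal A$,
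\[
\langle\xi,Y^\Lambda X\Omega\rangle=\langle Y^\Lambda\xi,X\Omega\rangle,\qquad
\langle\xi,XY^\Lambda\Omega\rangle=\langle Y'^*\xi,X\Omega\rangle .
\]
By \eqref{mult}, the perturbation $\V^\Lambda$ built from $Y^\Lambda$ preserves regular functionals, and $\tn{\V^\Lambda}\lesssim e^{\pi\Lambda}$. Its Dyson series converges on bounded time intervals in the topology of smooth vectors. The resulting evolution also preserves $\|\varphi\|$, since $Y^\Lambda$ is self-adjoint.

To absorb the factor $e^{\pi\Lambda}$ we interpolate between the two norms. For $0<\theta\leq1/2$ define, on regular functionals, the seminorm
\begin{equation}
\|\varphi\|_\theta=\inf\Big\{\sum_i\|\varphi_i\|^{1-\theta}\tn{\varphi_i}^{\theta}\;:\;\varphi=\sum_i\varphi_i\Big\},
\end{equation}
the sums being finite. It is bounded by $\max(\|\varphi\|,\tn\varphi)$. It is therefore continuous in the topology of smooth vectors, which justifies its use in the Duhamel integrals below. Directly from the definition,
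\begin{equation}\label{interp}
\|T\|_\theta\leq\|T\|^{1-\theta}\tn{T}^\theta,\qquad \|\rho\|\lesssim\|\varphi\|_\theta,\qquad \|\rho\otimes\vac\|_\theta\lesssim\|\rho\| ,
\end{equation}
for any linear map $T$ of regular functionals. We need one more property, which is an explicit form of the reiteration theorem \cite{BL}.

\begin{lemma}\label{L2}
$\|T\|_{\theta/2}\leq3\,\|T\|^{1/2}\|T\|_\theta^{1/2}$.
\end{lemma}

\begin{proof}
Let $\psi=\sum_i\psi_i\neq0$. Write $\tn{\psi_i}=x_i\|\psi_i\|$ and $\Sigma=\sum_ix_i^\theta\|\psi_i\|$, and define $x$ by $x^\theta=\Sigma/\|\psi\|$. The terms with $x_i>x$ satisfy $\sum\|\psi_i\|\leq\|\psi\|$ and $\sum x_i^{\theta/2}\|\psi_i\|\leq(\Sigma\|\psi\|)^{1/2}$. The sum $\psi_<$ of the other terms has $\|\psi_<\|\leq2\|\psi\|$ and $\tn{\psi_<}\leq x^{1-\theta}\Sigma=x\|\psi\|$. Hence $\|\psi_<\|_{\theta/2}\leq2(\Sigma\|\psi\|)^{1/2}$. Taking the infimum, $\|\psi\|_{\theta/2}\leq3(\|\psi\|\,\|\psi\|_\theta)^{1/2}$. For $\psi=T\varphi$ this gives
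\[
\|T\varphi\|_{\theta/2}\leq3\,\|T\|^{1/2}\|T\|_\theta^{1/2}\,\|\varphi\|^{1-\theta/2}\tn\varphi^{\theta/2}.
\]
Apply this to each term of a decomposition of $\varphi$.
\end{proof}

We now fix the scales
\begin{equation}
\Lambda_k=2^k|\lambda|^{-\delta/2},\qquad\theta_k=1/\Lambda_k,\qquad k=0,1,2,\dots,
\end{equation}
and denote by $\V_k$ and $\mathcal D_k$ the perturbation and the evolution with cutoff $\Lambda_k$. Since $e^{\pi\Lambda_k\theta_k}=e^\pi$, Eqs.~\eqref{smoothing} and \eqref{interp} yield
\begin{equation}\label{Vk}
\|\V_k\|_{\theta_k}\lesssim1,\qquad\|\V_{k+1}-\V_k\|_{\theta_{k+1}}\lesssim\Lambda_k^{-\ell}.
\end{equation}

\subsection{Relaxation in the Born-Markov equation}

Let $\mathcal R(\tau,\tau')$ be the propagator of \eqref{BM}. We claim that there is $\gamma>0$ such that, for small $\lambda$ and all $\tau\geq\tau'\geq s$,
\begin{equation}\label{Rdecay}
\|\mathcal R(\tau,\tau')\rho\|\lesssim e^{-2\gamma\lambda^2(\tau-\tau')}\|\rho\|\qquad\text{if }{\rm tr}\,\rho=0 .
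\end{equation}
It suffices to take $\rho=\mathbf r\cdot\boldsymbol\sigma/2$ with $\mathbf r$ real. Write $m(\tau)=\mathbf e(\tau)\cdot\boldsymbol\sigma$, with $\mathbf e=(\cos\omega\tau,-\sin\omega\tau,0)$. The anticommutator $\{m,\rho\}$ is a multiple of the identity, so ${\rm Im}\,\W$ drops out of \eqref{BM}. What remains is $\dot{\mathbf r}=-\lambda^2\mathsf M(\tau)\mathbf r$, with
\[
\mathsf M(\tau)\mathbf r=-4\int_s^\tau d\tau'\,{\rm Re}\,\W(\tau,\tau')\;\mathbf e(\tau)\times\big(\mathbf e(\tau')\times\mathbf r\big).
\]
By \eqref{falloff}, $\mathsf M$ is bounded. For fixed $\mathbf r$ and any interval $I\subset[s,\infty)$ of length $T$, the same bound gives
\[
\int_I d\tau\;\mathbf r\cdot\mathsf M(\tau)\mathbf r=2\sum_{i=1}^3\Big\|\int_Id\tau\,(\mathbf e(\tau)\times\mathbf r)_i\,\Phi(\tau)\Omega\Big\|^2+O(|\mathbf r|^2),
\]
uniformly in $I$. The components of $\mathbf e\times\mathbf r$ oscillate with frequency $\omega$ and amplitudes $|r_z|$, $|r_z|$ and $(r_x^2+r_y^2)^{1/2}$. By \eqref{noise}, the right-hand side is at least $cT|\mathbf r|^2$ for a fixed, large $T$. The propagator across $I$ is $1-\lambda^2\int_I\mathsf M+O(\lambda^4)$. It therefore multiplies $|\mathbf r|^2$ by at most $1-cT\lambda^2$ when $\lambda$ is small. Iteration proves \eqref{Rdecay}.

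\subsection{The first scale}

We next analyze $\mathcal D_0$, working in the seminorm with $\theta=\theta_0$. Put $t=\tau-s$ and $\kappa=a_0\theta_0/8$, so that $\kappa$ is of order $|\lambda|^{\delta/2}\gg|\lambda|$. By \eqref{interp}, $\|\mathcal S\Pi^\perp\|_\theta\lesssim e^{-2\kappa t}$. Let $\mathcal G$ be the free flow on the range of $\Pi^\perp$, perturbed by $\lambda\Pi^\perp\V_0$. Duhamel's formula and Gronwall's inequality give, for small $\lambda$,
\begin{equation}\label{G}
\|\mathcal G\Pi^\perp\|_\theta\lesssim e^{-\kappa t},\qquad\|(\mathcal G-\mathcal S)\Pi^\perp\|_\theta\lesssim|\lambda|\,t\,e^{-\kappa t}.
\end{equation}

For regular $\varphi$, write $\mathcal D_0(\tau,s)\varphi=\rho_0(\tau)\otimes\vac+q(\tau)$, with $\Pi q=0$. Since $\Pi\V_0\Pi=0$, we have the exact equations
\begin{equation}\label{NZ}
\dot\rho_0\otimes\vac=\lambda\Pi\V_0(\tau)q(\tau),\qquad
q(\tau)=\mathcal G(\tau,s)q(s)+\lambda\int_s^\tau d\tau'\,\mathcal G(\tau,\tau')\V_0(\tau')\big(\rho_0(\tau')\otimes\vac\big).
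\end{equation}
Let $\mu$ be either $0$ or $\gamma\lambda^2$. Put $\mathsf q=\|q(s)\|_\theta$, and let $\mathsf p$ be the supremum of $e^{\mu t}\|\rho_0(\tau)\|$ over a bounded time interval starting at $s$. On that interval, \eqref{Vk} and \eqref{G} give
\begin{equation}\label{q}
\|q(\tau)\|_\theta\lesssim\mathsf q\,e^{-\kappa t}+\frac{|\lambda|}{\kappa}\,\mathsf p\,e^{-\mu t},\qquad
\|\dot\rho_0(\tau)\|\lesssim|\lambda|\,\mathsf q\,e^{-\kappa t}+\frac{\lambda^2}{\kappa}\,\mathsf p\,e^{-\mu t}.
\end{equation}

We insert the second equation of \eqref{NZ} into the first. The term containing $q(s)$ is $\lesssim|\lambda|\mathsf qe^{-\kappa t}$. In the integral we make three replacements.
\begin{enumerate}
\item We replace $\mathcal G$ by $\mathcal S$. By \eqref{G}, the error is $\lesssim|\lambda|^3\kappa^{-2}\mathsf pe^{-\mu t}$. The kernel is now $\Pi\V_0(\tau)\mathcal S(\tau,\tau')\V_0(\tau')\Pi$, which is $\mathcal K(\tau,\tau')$ with $Y$ replaced by $Y^{\Lambda_0}$.
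\item We replace this kernel by $\mathcal K$. By \eqref{mixing} and \eqref{smoothing}, the difference is $\lesssim\Lambda_0^{-\ell}e^{-a_0(\tau-\tau')/4}$. Choosing $\ell\geq2/\delta$, the error is $\lesssim|\lambda|^3\mathsf pe^{-\mu t}$.
\item We replace $\rho_0(\tau')$ by $\rho_0(\tau)$. By \eqref{falloff}, the error is $\lesssim\lambda^2$ times the bound on $\dot\rho_0$ in \eqref{q}.
\end{enumerate}
Thus $\rho_0$ solves \eqref{BM} up to a traceless source $\epsilon(\tau)$, with
\[
\|\epsilon(\tau)\|\lesssim|\lambda|\,\mathsf q\,e^{-\kappa t}+|\lambda|^{3-\delta}\,\mathsf p\,e^{-\mu t}.
\]
Integrating this source with the help of \eqref{Rdecay}, we obtain
\begin{equation}\label{compare}
\|\rho_0(\tau)-\mathcal R(\tau,s)\rho_0(s)\|\lesssim|\lambda|^{1-\delta}(\mathsf p+\mathsf q)\,e^{-\mu t}.
\end{equation}

We use this estimate twice. First take $\mu=0$. Then $\mathsf p\leq\|\varphi\|$, by conservation of the norm. If $\|\varphi\|$ and $\tn\varphi$ are of order one, \eqref{compare} and \eqref{q} give
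\begin{equation}\label{first}
\sup_{\tau\geq s}\|\rho_0(\tau)-\rho_{\rm BM}(\tau)\|\lesssim|\lambda|^{1-\delta},\qquad\sup_{\tau\geq s}\|\mathcal D_0(\tau,s)\varphi\|_{\theta_0}\lesssim1 .
\end{equation}

Second, take $\mu=\gamma\lambda^2$ and $\varphi(1)=0$. Now \eqref{Rdecay} and \eqref{compare} give $\mathsf p\lesssim\|\varphi\|_\theta+|\lambda|^{1-\delta}\mathsf p$. Hence $\mathsf p\lesssim\|\varphi\|_\theta$ for small $\lambda$, whatever the length of the interval. To state the outcome, let $\varphi_*$ be the product of the maximally mixed detector state and the vacuum, and put $\Z\varphi=\varphi-\varphi(1)\varphi_*$. Using \eqref{q} once more,
\begin{equation}\label{base}
\|\mathcal D_0(\tau,s)\Z\|_{\theta_0}\leq C_0e^{-\Gamma_0t},\qquad\Gamma_0=\gamma\lambda^2 .
\end{equation}
Here $C_0$ is independent of $\lambda$, and we may assume $C_0\geq18$.

\subsection{Removal of the cutoff}

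We show by induction that, for all $\tau\geq s$,
\begin{equation}\label{induction}
\|\mathcal D_k(\tau,s)\Z\|_{\theta_k}\leq C_0e^{-\Gamma_kt},\qquad\Gamma_k\geq2^{-k-1}\Gamma_0 .
\end{equation}
Suppose this holds for $k$. Unitarity gives $\|\mathcal D_k\Z\|\leq2$, so Lemma \ref{L2} implies
\begin{equation}\label{half}
\|\mathcal D_k(\tau,s)\Z\|_{\theta_{k+1}}\leq3\sqrt{2C_0}\,e^{-\Gamma_kt/2}\leq C_0e^{-\Gamma_kt/2}.
\end{equation}
The rate has been halved, but the next band of frequencies is now a very small perturbation. Since every functional $\V_k\varphi$ vanishes on the identity, Duhamel's formula reads
\begin{equation}\label{duhamel}
\mathcal D_{k+1}(\tau,s)=\mathcal D_k(\tau,s)+\lambda\int_s^\tau d\tau'\,\mathcal D_k(\tau,\tau')\Z\,(\V_{k+1}-\V_k)(\tau')\,\mathcal D_{k+1}(\tau',s).
\end{equation}
We apply it to $\Z\varphi$, and use \eqref{Vk}, \eqref{half} and Gronwall's inequality. This gives the first bound in \eqref{induction} for $k+1$, with
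\[
\Gamma_{k+1}=\Gamma_k/2-C'_\ell\,|\lambda|\,\Lambda_k^{-\ell}.
\]
Fix $\ell\geq4/\delta$. The total decrease of the sequence $2^k\Gamma_k$ is then at most $C'_\ell|\lambda|\sum_k2^{k+1}\Lambda_k^{-\ell}\lesssim|\lambda|^3$. For small $\lambda$ this is less than $\Gamma_0/2$, which closes the induction. It is the last restriction that we place on $\lambda_0$.

Now let $\varphi$ be regular with $\varphi(1)=1$. From here on, constants may depend on upper bounds for $\|\varphi\|$ and $\tn\varphi$. Such bounds are uniform for the states $\rho(s)\otimes\vac$. Since the free flow leaves $\varphi_*$ invariant,
\[
\mathcal D_k(\tau,s)\varphi=\varphi_*+\mathcal D_k(\tau,s)\Z\varphi+\lambda\int_s^\tau d\tau'\,\mathcal D_k(\tau,\tau')\Z\,\V_k(\tau')\varphi_* .
\]
Together with \eqref{first} and \eqref{induction}, this gives
\begin{equation}\label{bk}
\sup_{\tau\geq s}\|\mathcal D_k(\tau,s)\varphi\|_{\theta_k}\lesssim b_k,\qquad b_0=1,\qquad b_k=2^k/|\lambda|\quad(k\geq1).
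\end{equation}
Let $\rho_k$ be the restriction of $\mathcal D_k\varphi$ to the detector. Inserting \eqref{Vk}, \eqref{half} and \eqref{bk} in \eqref{duhamel}, we find $\|\rho_{k+1}-\rho_k\|\lesssim4^k\lambda^{-2}\Lambda_k^{-\ell}$ at all times. The prefactor $4^k\lambda^{-2}$ is bounded by a fixed power of $\Lambda_k$, and $\ell$ is arbitrary. Moreover, $\rho_k(\tau)\to\rho(\tau)$ at each time, because $Y^\Lambda\to Y$ in norm. Summing over scales,
\begin{equation}\label{close}
\sup_{\tau\geq s}\|\rho(\tau)-\rho_k(\tau)\|\lesssim\Lambda_k^{-\ell}.
\end{equation}
Equation \eqref{close} with $k=0$ and Eq.~\eqref{first} prove (c).

To prove (b), compare $\varphi$, prepared at time $s$, with a second such functional $\varphi'$, prepared at $s'\leq s$. Under the evolution $\mathcal D_k$, their difference at time $\tau$ is $\mathcal D_k(\tau,s)\Z[\mathcal D_k(s,s')\varphi'-\varphi]$. By \eqref{induction}, \eqref{bk} and \eqref{close}, the exact reduced states obey
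\begin{equation}
\|\rho(\tau)-\rho'(\tau)\|\lesssim b_ke^{-\Gamma_kt}+\Lambda_k^{-\ell}\qquad\text{for every }k .
\end{equation}
If $t\leq|\lambda|^{-3}$ we take $k=0$, and note that $\Lambda_0^{-\ell}\lesssim(1+t)^{-\delta\ell/6}$. If $t>|\lambda|^{-3}$ we choose $k$ with $2^k\leq t^{1/6}<2^{k+1}$. Then $b_k\leq t$, $\Gamma_kt\geq\gamma t^{1/6}/2$ and $\Lambda_k\geq t^{1/6}/2$. In both cases, after renaming $\ell$,
\begin{equation}
\|\rho(\tau)-\rho'(\tau)\|\lesssim e^{-\gamma\lambda^2t}+(1+t)^{-\ell},
\end{equation}
uniformly in $s'$. For product states with the vacuum, this is the Cauchy criterion for the existence of $\rho_\infty(\tau)$, and shows its independence of the detector state. Letting $s'\to-\infty$ gives \eqref{decay}, in fact for every regular $\varphi$ with $\varphi(1)=1$.

Finally, any normal state can be approximated in norm by regular functionals with $\varphi(1)=1$. The exact evolution preserves the norm of the difference, and (a) follows. \hfill$\square$

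\section{Particular fields and trajectories}
\label{Sec:Cases}

\subsection{Scalar Wightman fields}

Let $\phi$ be a Hermitian scalar Wightman field with zero one-point function and nonzero two-point function. We assume that each $\phi(f)$, with $f$ real and supported in a double cone, has a closed symmetric extension affiliated with the algebra of that region. This holds, for example, for the Wick powers of a free field considered in \cite{ABGG}; see \cite{DSW} for the general relation between fields and local algebras.

We regularize $\phi(0)$ as follows. Take a nonnegative test function $f$ with unit integral and small support. Truncate the polar decomposition of $\phi(f)$ at a height $L$, take the self-adjoint part, and subtract its vacuum expectation value. Then average with a nonnegative normalized test function concentrated near the identity of the Poincar\'e group. The result $\Phi$ is an admissible coupling. As $L\to\infty$, the vector $\Phi\Omega$ converges with all its derivatives to $\phi(f')\Omega$, where $f'$ is the average of $f$.

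\begin{lemma}\label{L3}
Fix $\omega>0$ and $0<a_0\leq a_1$. If the support of $f'$ is small enough, and $L$ is then large enough, \eqref{noise} holds with the same constants on all rectilinear worldlines with $a(\tau)\in[a_0,a_1]$.
\end{lemma}

\begin{proof}
The set $\mathcal X$ of pairs $(a(\cdot),\vartheta)$ is compact when $a$ carries the weak-$*$ topology and $\vartheta$ is taken modulo $2\pi$. Normalize the worldlines by $g(0)=1$. They then depend continuously on $a$, locally uniformly in $\tau$.

Let $\Psi$ be the vector obtained from $\phi(0)\Omega$ with the momentum space weight $h_1(p^0,p^1)h_2(|p_\perp|)$. Here $h_1$ and $h_2$ are smooth, with compact supports in $p^0>|p^1|$ and in $(0,\infty)$ respectively, and $h_2$ is nonnegative and not identically zero. The vector $\Psi$ is smooth under the Poincar\'e group and orthogonal to $\Omega$. By the K\"all\'en-Lehmann representation, $w(x)=\langle\Psi,\phi(x)\Omega\rangle$ is a Schwartz function of $(x^0,x^1)$, locally uniformly in $x_\perp$. At $x_\perp=0$ it is the Fourier transform of $\overline{h_1}\,\varrho$, where
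\[
\varrho(p^0,p^1)=\int d\mu(M^2)\int d^{D-2}p_\perp\,\delta(p^2+M^2)\,h_2(|p_\perp|)
\]
and $\mu$ is the spectral measure. The function $\varrho$ is smooth, and positive on some open subset of $p^0>|p^1|$.

The measure $\cos(\omega\tau+\vartheta)\,d\tau$, carried by the worldline, is a nonzero tempered distribution in the $(x^0,x^1)$ plane. It is supported in a translate of the closed wedge. Its Fourier transform is therefore the boundary value of a function holomorphic in a tube, and cannot vanish on an open set \cite{SW}. Hence, for each point of $\mathcal X$, some choice of $h_1$ makes
\[
I(\Psi)=\int_{-\infty}^\infty d\tau\,\cos(\omega\tau+\vartheta)\,w(x(\tau))
\]
nonzero.

By \eqref{comoving}, all points in a small comoving neighborhood of the detector recede to infinity exponentially fast, uniformly on $\mathcal X$. Dominated convergence shows that $I(\Psi)$ is continuous on $\mathcal X$. It also shows that $I(\Psi)$ changes uniformly little when $\phi(0)$ is replaced by $\phi(f')$. By \eqref{mixing}, the same is true when $\phi(f')$ is replaced by $\Phi$. Compactness now provides $c_1>0$ and finitely many vectors such that, at each point of $\mathcal X$, one of them satisfies
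\[
\Big|\int_{-\infty}^\infty d\tau\,\cos(\omega\tau+\vartheta)\,\langle\Psi,\Phi(\tau)\Omega\rangle\Big|\geq c_1 .
\]

For each integer $i\in[u,u+T]$, apply this to the worldline with its origin of time shifted to $i$. Call the selected vector $\Psi_i$, with its phase chosen to make the integral positive, and set $\Xi=\sum_iU(g(i))\Psi_i$. By \eqref{mixing}, $\|\Xi\|^2\lesssim T$, and
\[
{\rm Re}\int_u^{u+T}d\tau\,\cos(\omega\tau+\vartheta)\,\langle\Xi,\Phi(\tau)\Omega\rangle\geq c_1T-O(1).
\]
The Cauchy-Schwarz inequality gives \eqref{noise}.
\end{proof}

For these couplings, the theorem therefore holds for any prescribed gap, with a single $\lambda_0$ for all rectilinear worldlines with $a(\tau)\in[a_0,a_1]$.

\subsection{Uniform and asymptotically uniform acceleration}

For constant $a$, let $\F_a(\omega)=\int du\,e^{-i\omega u}\W(u,0)$ be the response function. The KMS condition gives $\F_a(\omega)=e^{-2\pi\omega/a}\F_a(-\omega)$. By \eqref{falloff}, the left-hand side of \eqref{noise} equals $T[\F_a(\omega)+\F_a(-\omega)]/4+O(1)$. The hypothesis thus reduces to $\F_a(\omega)>0$.

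In the Schr\"odinger picture, the evolution is now a bounded, time-independent perturbation of a KMS system. It has a normal KMS state at temperature $a/2\pi$, which is analytic in $\lambda$ \cite{Araki}. The attractor is constant by covariance, and by (a) it is the restriction of that state. Since $\vac(\Phi)=0$, it differs from the Gibbs state by $O(\lambda^2)$. Part (c) and Eq.~\eqref{rate} give, uniformly for $\tau\geq s$,
\begin{equation}
\rho_{\rm ee}(\tau)=p_a+\big(\rho_{\rm ee}(s)-p_a\big)\,e^{-\lambda^2[\F_a(\omega)+\F_a(-\omega)](\tau-s)}+O(|\lambda|^{1-\delta}),\qquad p_a=\frac1{e^{2\pi\omega/a}+1}.
\end{equation}
This is the relaxation law of \cite{ABGG}, now with a bound on its error.

The rates have the expected pointlike limit. As $L\to\infty$, Eq.~\eqref{mixing} shows that $\F_a$ tends to the response function of $\phi(f')$. For a smeared field $Y$ localized in the wedge,
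\[
\F_a(\omega)=e^{-\pi\omega/a}\int du\,e^{-i\omega u}\,\langle Y\Omega,e^{-iauK}e^{-\pi K}Y\Omega\rangle .
\]
The integrand is the two-point function between opposite wedges, at a spacelike distance of order $\cosh(au/2)$. There it is smooth, and it decays at least as the power $2-D$ of the distance, by the K\"all\'en-Lehmann representation. Dominated convergence allows us to shrink the support of $f'$ to a point. The limit is the usual pointlike response function, written with a shifted contour.

The same equilibrium state is reached if $a(\tau)\to a$, however slowly. Indeed, by \eqref{decay}, $\rho_\infty(\tau)$ is uniformly close to the state obtained by starting at $\tau-T$, for large $T$. In the Schr\"odinger picture, that state depends continuously on the acceleration in $[\tau-T,\tau]$.

\subsection{Periodic acceleration}

If $a(\tau)$ is periodic, a shift by one period acts on the worldline as a Poincar\'e transformation. The attractor is then exactly periodic in the Schr\"odinger picture, and every initial state converges to this cycle. The same argument gives a unique steady state on any stationary worldline obeying \eqref{traj} and \eqref{noise}, whether or not the vacuum is thermal along it.

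To find the populations on the cycle, we set $s=-\infty$ in \eqref{rate}. Its coefficients are then periodic. The mean of $\F_\tau(\omega)+\F_\tau(-\omega)=\mathsf M_{zz}(\tau)$ is positive, by the estimate that led to \eqref{Rdecay}. The periodic solution is constant up to $O(\lambda^2)$. Averaging the equation and using (c), we obtain
\begin{equation}\label{cycle}
(\rho_\infty)_{\rm ee}(\tau)=\frac{\overline{\F_\tau(\omega)}}{\overline{\F_\tau(\omega)}+\overline{\F_\tau(-\omega)}}+O(|\lambda|^{1-\delta}),
\end{equation}
where the bar is the mean over a period. If a continuous profile $a(\tau)$ is stretched to a long period, \eqref{falloff} and dominated convergence allow us to replace $\F_\tau$ by $\F_{a(\tau)}$. The population is then the mean of the Gibbs populations $p_{a(\tau)}$, weighted by the relaxation rates.

Consider linear coupling to the free massless scalar field. Its pointlike response functions are $\F_a(\omega)=\frac12(e^{2\pi\omega/a}+1)^{-1}$ for $D=3$ and $\F_a(\omega)=\frac{\omega}{2\pi}(e^{2\pi\omega/a}-1)^{-1}$ for $D=4$ \cite{Takagi}. We take the limits of weak coupling, long period and pointlike detector, in this order. With $n=(e^{2\pi\omega/a(\tau)}-1)^{-1}$, Eq.~\eqref{cycle} becomes
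\begin{equation}
(\rho_\infty)_{\rm ee}=\overline{\Big(\frac{n}{2n+1}\Big)}\quad(D=3),\qquad\qquad
(\rho_\infty)_{\rm ee}=\frac{\overline n}{2\overline n+1}\quad(D=4).
\end{equation}
In three dimensions the detector averages the Fermi-Dirac factor $n/(2n+1)$, while in four it averages the Bose-Einstein factor $n$. The two results agree for constant acceleration, as found in \cite{ABGG}. For any other profile the second is strictly larger, by concavity. A single measurement at late times is then sensitive to the inversion of statistics.

\section{Conclusions}
\label{Sec:Conclusions}

We have shown that a weakly coupled accelerated detector loses the memory of its initial state even when there is no thermal equilibrium to approach. The result holds for the exact dynamics, in any dimension $D\geq3$, for interacting as well as free fields, and for accelerations that vary arbitrarily between positive bounds. The Born-Markov equation follows the exact state for all times, so the two-point function determines that state at leading order even when the vacuum is far from Gaussian. For uniform acceleration the response function drops out of the asymptotic state at this order. For variable acceleration it does not.

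Several limitations remain. The coupling is bounded and smeared, and $\lambda_0$ depends on this regularization. We have not constructed an exact dynamics for a pointlike detector, and our theorem does not contain the result of \cite{DBM} for unbounded linear coupling. We also do not know whether the last term in \eqref{decay} can be made exponential for strictly local couplings. Finally, the proof uses a positive lower bound on the growth of the rapidity, so inertial and circular motions lie outside its scope.

\end{document}
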